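\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Supertropical matrix semigroups]
{Supertropical Matrix Semigroups:\\ Ranks of long products and the finiteness property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study long products taken from a finite set of supertropical matrices. For rational entries, the largest rank of long products, and the largest growth rate of their nonsingular minors of any given size, are attained by the powers of a single product. This gives a supertropical Levitzki theorem, and we determine exactly the value groups over which it holds. The ghost index of a semigroup can be doubly exponential in the size of the matrices, and no larger, and ghostpotence of a semigroup is EXPSPACE-complete. We obtain parallel results for the tropical rank of max-plus matrices.
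\end{abstract}

\maketitle

\section{Introduction}

This paper carries the asymptotic theory of supertropical matrices from the powers of one matrix, treated by Izhakian and Rowen in \cite{IR3}, to arbitrary products of finitely many matrices.

The setting can be described in a few words. One adjoins ``ghost'' elements to the max-plus semiring, and a sum whose maximum is attained twice becomes a ghost. Ghosts take over the role of zero. Thus a matrix is \textbf{nonsingular} when its permanent is tangible, that is, not a ghost. Its \textbf{rank} is the largest size of a nonsingular submatrix, and it is \textbf{ghostpotent} when one of its powers has only ghost entries; cf.~\cite{IR1,IRrank,IR3}. In \cite{IR3}, the ranks of high powers are related to the \textbf{tangible core}, which consists of the tangible cycles of maximal average weight that meet no other cycle of this average weight.

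In classical linear algebra, one passes from a matrix to a semigroup by theorems saying that long products are controlled by the powers of individual products. Levitzki's theorem does this for nilpotence \cite{RR}, Wolfowitz's theorem for convergence to rank one \cite{Wo}, and the Berger--Wang formula for the rate of growth \cite{BW}. The strongest statement of this kind is the \textbf{finiteness property} of Lagarias and Wang \cite{LW}, which asks that the maximal rate be attained by the powers of one product. It fails for real matrices \cite{BM}, and was conjectured for rational matrices in \cite{JB}.

Much less is known tropically. Gaubert \cite{Ga} solved the Burnside problem for max-plus matrices. Ranks of powers are studied in \cite{GIMM,IM}. The \emph{least} rank occurring asymptotically in a semigroup was introduced in \cite{GIMM}, and it is not computable \cite{DGM}. Bounds valid for \emph{all} long products have been obtained under special hypotheses on the factors; see \cite{KS}, which also gives counterexamples to the natural extension of the one-matrix theory. Mukherjee and Ali \cite{MA} prove a triangularization theorem for supertropical Lie algebras. The obstacle to a general theory is that one cannot tell locally whether an entry is ghost. Two paths may drift arbitrarily far apart and then return to a tie, and this is enough to simulate a counter machine.

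Nevertheless, the one-matrix theory does control all products. Let $\cA$ be a finite set of $n\times n$ supertropical matrices. Let $\rho_r(\cA)$ be the largest growth rate, per factor, of the nonsingular $r\times r$ minors of its products. We prove the following.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If the entries have rational values, then the finiteness property holds for every $r$. Either all long products have rank less than $r$, or $\rho_r(\cA)$ is attained by the powers of one product and can be read from its tangible cores (Theorem~\ref{main}).

\item In particular, if every product is ghostpotent, then all long products are ghost. This Levitzki theorem holds over a supertropical semifield if and only if no two elements of its value group have an irrational ratio (Theorem~\ref{levitzki}).

\item For integer values bounded by $W\ge1$, the largest rank has stabilized by length $(2W)^{2^{O(n^2\log n)}}$, and length $W^{2^{\Omega(n)}}$ can be necessary (Theorems~\ref{upper} and~\ref{lower}). Deciding whether all long products have rank less than $r$ is EXPSPACE-complete (Theorem~\ref{complete}).

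\item The number $\rho_r(\cA)$ in (a), when finite, is rational and can be approximated to any precision. Yet it cannot be computed exactly, and there is no computable bound on the length of an optimal product (Theorem~\ref{undec}).
\end{enumerate}
No assumption is made on the digraphs of the matrices. The finiteness property and (c) also hold for ordinary max-plus matrices and the tropical rank. This includes a tropical Wolfowitz theorem (Corollary~\ref{wolf}).

The key notion is that of a \textbf{frame}, which records by how much the other paths lead or trail the $r$ paths that carry a nonsingular minor. Nonsingular minors correspond to walks in a digraph of frames, and closed walks give products whose powers keep their rank. This digraph is infinite, and by (d) it cannot be replaced effectively by a finite one. For rational values it is \emph{countable}, however, and a recurrence argument then produces an optimal closed walk.

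Several ingredients have precedents. Frames resemble the Ma\~n\'e potentials of ergodic optimization, and maximizing measures are standard there \cite{Je}. Treating large quantities as infinite goes back to Rackoff \cite{Ra}, and separating paths by their scales is central to \cite{AAS}. Squaring a bound by nested counters is Lipton's idea \cite{Li}, and the simulation of a counter by two paths of opposite weights is as in \cite{ABK}. Our irrational examples use Sturmian words, in the tradition of \cite{MH,BM}.

We leave a gap between the top exponents in (c), and we do not know whether ghostpotence of a semigroup is decidable for irrational algebraic values. Our results do not settle the classical conjecture of \cite{JB}.

\section{Supertropical structures}

Throughout, $R$ is a supertropical semifield; cf.~\cite[\S2]{IR3}. Each nonzero element is either \textbf{tangible} or \textbf{ghost}, and has a \textbf{value} (its $\nu$-value) in a totally ordered abelian group $\Gamma$. We write $\Gamma$ additively, that is, we use logarithmic notation. The zero element has value $-\infty$ and counts as a ghost. We write $\gamma$ and $\gamma^\nu$ for a tangible and a ghost element of value $\gamma$. Only two rules are needed.
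\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The value of a product is the sum of the values. The product is tangible iff all its factors are.
\item The value of a finite sum is the largest value of a term. The sum is tangible iff exactly one term has this value and that term is tangible.
\end{enumerate}

For $\gamma,\delta\in\Gamma$ with $\delta>0$, define the \textbf{ratio}
\[
(\gamma:\delta)=\sup\{p/q \;:\; p\in\Z,\ q\ge1,\ p\delta\le q\gamma\}\in\R\cup\{\pm\infty\}.
\]
As in H\"older's theorem, $\gamma\mapsto(\gamma:\delta)$ is an order-preserving homomorphism on the subgroup where it is finite.

\begin{definition}
An ordered abelian group is \textbf{rational} if every finite ratio in it is a rational number. A \textbf{down-set} is a subset, possibly empty, that contains every element lying below one of its elements.
\end{definition}

For example, $\Q$ and the lexicographic powers $\Q^d$ are rational, whereas $\Z+\sqrt2\,\Z$ is not. We identify a down-set of $\Z$ with its supremum in $\Z\cup\{\pm\infty\}$.

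\begin{lemma}\label{countable}
A finitely generated rational group $G$ has only countably many down-sets.
\end{lemma}

\begin{proof}
We use induction on the rank, the case $G=0$ being clear. Let $\delta$ be the largest absolute value of a generator. The homomorphism $(\,\cdot:\delta)$ is defined on all of $G$. Its image is a nonzero finitely generated subgroup of $\Q$, and so is infinite cyclic. Hence its kernel $H$ has smaller rank, and the cosets of $H$ are intervals, ordered like $\Z$. A down-set other than $\emptyset$ and $G$ meets a highest coset. It is determined by this coset and by a down-set of $H$.
\end{proof}

\section{Supertropical matrices}

\subsection{Background on matrices}

We treat two cases side by side. In the \textbf{supertropical case}, the entries lie in $R$, and a square matrix is nonsingular if its permanent is tangible. In the \textbf{tropical case}, the entries lie in the max-plus semiring $\Gamma\cup\{-\infty\}$. Here a square matrix is nonsingular if the maximum defining its permanent is finite and is attained by only one permutation. In both cases the rank is the largest size of a nonsingular square submatrix. A statement that names neither case applies to both.

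We write $B[I,J]$ for the submatrix with rows $I$ and columns $J$, and call its permanent a \textbf{minor}. A supertropical matrix has rank $0$ iff it is \textbf{ghost}, meaning that all its entries are ghosts.

A \textbf{family} is a set $\cA=\{A_a: a\in\Sigma\}$ of $n\times n$ matrices, indexed by a finite alphabet $\Sigma$. For a nonempty word $w=a_1\cdots a_T$, the matrix $A_w=A_{a_1}\cdots A_{a_T}$ is a \textbf{product of length} $|w|=T$.

\subsection{The weighted digraph of a product}

The digraph of $w$ has vertices $(t,q)$ with $0\le t\le T$ and $1\le q\le n$. We call $t$ the \textbf{time}. There is an edge from $(t-1,p)$ to $(t,q)$ whenever the $(p,q)$ entry of $A_{a_t}$ is nonzero. The weight of this edge is the value of the entry, and the edge is tangible if the entry is. Weights are added along paths.

An \textbf{$r$-linkage} is a set of $r$ paths from time $0$ to time $T$, with distinct initial vertices and distinct terminal vertices. The paths may meet in between. The weight of a linkage is the sum of the weights of its paths. A linkage induces a bijection from its initial set to its terminal set. Its \textbf{competitors} are the other linkages with the same initial and terminal sets.

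\begin{definition}
In the supertropical case, a linkage is \textbf{rigid} if its edges are tangible and every competitor has smaller weight. In the tropical case, it is \textbf{rigid} if no competitor has larger weight, and every competitor inducing a different bijection has smaller weight.
\end{definition}

\begin{lemma}\label{link}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $A_w[I,J]$ is nonsingular iff there is a rigid linkage from $I$ to $J$. The value of the minor is then the weight of this linkage.
\item The paths of a rigid linkage are pairwise disjoint.
\item A rigid linkage stays rigid when some of its paths are deleted, and when it is restricted to an interval of time.
\end{enumerate}
\end{lemma}

\begin{proof}
By distributivity, the minor is the semiring sum of one term for each linkage from $I$ to $J$. This gives (i). If two paths meet, then exchanging their tails gives a competitor with the same weight and a different bijection, proving (ii).

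For (iii), a competitor of the smaller linkage can be substituted into the original one. The result is a competitor of the original, with the same difference of weights. It induces a different bijection whenever the smaller competitor does.
\end{proof}

Thus the largest rank of a product of length $T$ does not increase with $T$. We call its eventual value the \textbf{stable rank} of $\cA$.

When $\Gamma\subseteq\R$, let $m_r(T)$ be the largest value of the permanent of a nonsingular $r\times r$ submatrix of a product of length $T$. We put $m_r(T)=-\infty$ if there is no such submatrix. By Lemma~\ref{link}, the sequence $m_r$ is subadditive, so we may define the \textbf{growth rate}
\begin{equation}\label{rho}
\rho_r(\cA)=\lim_{T\to\infty}\frac{m_r(T)}{T}=\inf_{T\ge1}\frac{m_r(T)}{T}.
\end{equation}
It is finite iff $r$ is at most the stable rank. It is the counterpart of the logarithm of the joint spectral radius of the $r$-th exterior power.

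\subsection{The tangible core}

In this subsection $\Gamma\subseteq\R$, and $B$ is a supertropical matrix with its usual digraph on $\{1,\dots,n\}$. We call $i$ a \textbf{core vertex} of $B$ if three conditions hold:
\begin{itemize}
\item the loop at $i$ is tangible;
\item no cycle in the strongly connected component of $i$ has larger average weight than this loop;
\item every other simple cycle through $i$ has smaller average weight.
\end{itemize}
In the language of \cite{IR3}, the loop lies in the tangible core of the irreducible diagonal block containing $i$. Let $c_r(B)$ be the largest total weight of the loops at $r$ distinct core vertices, or $-\infty$ if there are fewer than $r$ of them.

\begin{lemma}\label{core}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Suppose that for all $k\ge1$, the $(i,i)$ entry of $B^k$ is tangible and has $k$ times the value of the $(i,i)$ entry of $B$. Then $i$ is a core vertex.
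\item If $I$ is a set of core vertices, then $B^k[I,I]$ is nonsingular for all $k\ge 1$. The value of this minor is $k$ times the total weight of the loops at $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each length, the repeated loop is the unique heaviest closed walk at $i$. This excludes any other simple cycle through $i$ of at least the same average weight. It also excludes a cycle of larger average weight in the component, since a closed walk at $i$ could go around that cycle arbitrarily often.

(ii) Consider the linkage that stays on the loops, and a competitor. Concatenate the paths of the competitor along the cycles of its permutation, obtaining closed walks. Each of these lies in one component, where all core vertices have the same loop weight $\omega$. The walk decomposes into simple cycles of average weight at most $\omega$. Unless it is a repeated loop, one of these cycles passes through a vertex of $I$ without being its loop, and so has average weight less than $\omega$. Hence the competitor has smaller weight.
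\end{proof}

\section{Long products}

\subsection{Frames}

Fix a family $\cA$, a number $1\le r\le n$, and a subgroup $G\subseteq\Gamma$ containing the values of all nonzero entries. Sums of subsets of $G$ are taken elementwise, so a sum with an empty term is empty.

\begin{definition}
A \textbf{frame} is a pair $(x,F)$, where $x=(x_1,\dots,x_r)$ is a tuple of distinct indices and $F(i,q)$ is a down-set of $G$ for $1\le i\le r$ and $1\le q\le n$, subject to the following conditions.
\begin{itemize}
\item[(F1)] $F(i,x_i)=G_{\le0}$ for each $i$.
\item[(F2)] For distinct $i_1,\dots,i_k$ with $k\ge2$,
\[
F(i_1,x_{i_2})+F(i_2,x_{i_3})+\dots+F(i_k,x_{i_1})\subseteq G_{<0}.
\]
\end{itemize}
There is an \textbf{arrow} from $(x,F)$ to $(x',F')$ labeled $a$ if each $(x_i,x_i')$ is an edge of $A_a$, and the following holds for every $i$ and every edge $(p,q)$ of $A_a$. Here $d$ denotes the weight of $(p,q)$ minus the weight of $(x_i,x_i')$.
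\begin{itemize}
\item[(A1)] $F(i,p)+d\subseteq F'(i,q)$.
\item[(A2)] In the supertropical case, $(x_i,x_i')$ is tangible, and $F(i,p)+d\subseteq G_{<0}$ whenever $q=x_i'$ and $p\ne x_i$.
\end{itemize}
\end{definition}

A walk $(x(t),F_t)_t$ along arrows spells a word. It also determines $r$ disjoint paths $t\mapsto(t,x_i(t))$ in the digraph of this word, which we call its \textbf{tracks}. The \textbf{$i$-excess} of a path is its weight minus the weight of the $i$-th track over the same interval of time.

\begin{lemma}\label{sound}
The tracks of a finite walk of frames form a rigid linkage.
\end{lemma}

\begin{proof}
By (F1), (A1) and induction, a path from $(s,x_i(s))$ to $(t,q)$ has its $i$-excess in $F_t(i,q)$.

Let the walk occupy the times $0,\dots,T$. Consider a competitor whose $i$-th path goes from $x_i(0)$ to $x_{\sigma(i)}(T)$ and has $i$-excess $e_i$. Its weight exceeds that of the tracks by $\sum_i e_i$, and $e_i\in F_T(i,x_{\sigma(i)}(T))$. By (F1), $e_i\le0$ at each fixed point of $\sigma$. By (F2), the sum of the $e_i$ over each nontrivial cycle of $\sigma$ is negative. This settles the tropical case.

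In the supertropical case it remains to treat $\sigma=\mathrm{id}$. Some path of the competitor, say the $i$-th, differs from its track. At some time $t$ it therefore enters this track from a vertex outside it. Its $i$-excess up to time $t$ is negative by (A2), and the $i$-excess of its remainder is at most $0$ by (F1). Hence $e_i<0$.
\end{proof}

For the converse we also allow words indexed by $\Z$. A system of $r$ numbered paths on such a word is called rigid if its restriction to each finite interval is rigid.

\begin{lemma}\label{canonical}
Let $x(t)$ describe a rigid linkage, on a finite interval or on $\Z$. Let $F_t(i,q)$ be the down-set generated by the $i$-excesses of all paths from $(s,x_i(s))$ to $(t,q)$, for all $s\le t$. Then $(x(t),F_t)_t$ is a walk of frames.
\end{lemma}

\begin{proof}
By Lemma~\ref{link}(iii), each piece of a track is a heaviest path between its ends. In the supertropical case it is the only one. This gives (F1) and (A2). Appending an edge to a path gives (A1).

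For (F2), take for each $j$ a path from track $i_j$ to $(t,x_{i_{j+1}}(t))$, where $i_{k+1}=i_1$. Prolong these paths backwards along their tracks to a common starting time $s$. This does not change their excesses. Together with the remaining tracks, they form a competitor on $[s,t]$ that induces a different bijection. So the sum of their excesses is negative.
\end{proof}

We call these the \textbf{canonical frames} of the linkage. The benefit of frames is that a closed walk can be repeated. If a closed walk spells $u$, then by Lemma~\ref{sound} every power of $A_u$ has rank at least $r$.

\subsection{The finiteness theorem}

We optimize an arbitrary real function $\varphi(x,a,x')$ of one step of a linkage with numbered paths. The \textbf{$\varphi$-weight} of a linkage is the sum of $\varphi$ over its steps. Let $M(T)$ be the largest $\varphi$-weight of a rigid $r$-linkage of length $T$. This sequence is subadditive by Lemma~\ref{link}(iii).

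\begin{theorem}\label{closing}
Suppose that the values of the nonzero entries of $\cA$ generate a rational group $G$, and that the stable rank is at least $r$. Then some closed walk of frames, of positive length, has average $\varphi$-weight exactly
\[
\rho:=\lim_{T\to\infty}M(T)/T .
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be the compact space of all sequences $\xi=(a_t,x(t))_{t\in\Z}$ of letters and $r$-tuples, and let $S$ be the shift. Regard $\varphi$ as the continuous function $\xi\mapsto\varphi(x(0),a_1,x(1))$, defined arbitrarily on triples that are not steps. The rigid sequences form a closed invariant subset $Y$ of $\Omega$.

We first find a maximizing measure. For each $T$, extend a rigid linkage of length $T$ and $\varphi$-weight $M(T)$ arbitrarily to a point $\xi^T\in\Omega$. Let $\mu_T$ be the average of the point masses at $S^k\xi^T$ for $0\le k<T$. Then $\int\varphi\,d\mu_T=M(T)/T$. For fixed $K$, the sequences that are not rigid on $[-K,K]$ form a clopen set of $\mu_T$-measure at most $2K/T$. Hence a weak limit point of the $\mu_T$ is an invariant probability measure supported on $Y$, and it gives $\varphi$ the integral $\rho$. By ergodic decomposition, there is an ergodic probability measure $\mu$ on $Y$ with $\int\varphi\,d\mu\ge\rho$.

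Now assign to each $\xi\in Y$ its canonical frame at time $0$. For $g\in G$, the condition $g\in F_0(i,q)$ is open in $Y$. Since $G$ is countable, the sequences having a given frame form a Borel set. By Lemma~\ref{countable} there are only countably many frames. So one of these sets, say $E$, has positive measure.

Let $\tau(\xi)$ be the time of first return to $E$, which is finite for almost every $\xi\in E$. Kac's formula \cite{Pe} states that for an ergodic invertible system and an integrable function $f$,
\[
\int_E\ \sum_{k=0}^{\tau(\xi)-1}f(S^k\xi)\,d\mu(\xi)=\int f\,d\mu .
\]
Taking $f=\varphi-\rho$, we find $\xi\in E$ with $\tau=\tau(\xi)<\infty$ whose $\varphi$-weight on $[0,\tau]$ is at least $\rho\tau$.

The canonical frame of $\xi$ at time $\tau$ is the canonical frame of $S^\tau\xi$ at time $0$. It therefore equals the frame of $\xi$ at time $0$. By Lemma~\ref{canonical}, we have a closed walk of average $\varphi$-weight at least $\rho$. Its repetitions are rigid by Lemma~\ref{sound}, so its average is also at most $\rho$.
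\end{proof}

The main result follows.

\begin{theorem}\label{main}
Suppose that $\Gamma\subseteq\R$, that the nonzero entries of $\cA$ have rational values, and that $r$ is at most the stable rank of $\cA$. Then there are a product $B=A_u$ and a set $I$ of $r$ indices such that, for every $k\ge1$, the submatrix $B^k[I,I]$ is nonsingular and its permanent has value
\[
k\,|u|\,\rho_r(\cA).
\]
In particular, $\rho_r(\cA)$ is rational. In the supertropical case, $I$ consists of core vertices of $B$, and
\begin{equation}\label{formula}
\rho_r(\cA)=\max_{u}\ \frac{c_r(A_u)}{|u|}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{closing}, with $\varphi$ the total weight of the $r$ edges of a step. Let $u$ be the word spelled by the closed walk, and let $I$ be the set of indices in its initial tuple. Lemmas~\ref{sound} and~\ref{link}(i) give the first assertion.

In the supertropical case, each track over $u^k$ is tangible and is the unique heaviest path between its ends. So Lemma~\ref{core}(i) shows that $I$ consists of core vertices, and $c_r(B)\ge|u|\rho_r(\cA)$. The inequality $c_r(A_v)\le|v|\rho_r(\cA)$ holds for every word $v$, by Lemma~\ref{core}(ii) and \eqref{rho}.
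\end{proof}

Thus, for rational values, the stable rank of a supertropical family is the largest number of core vertices of a product. In the tropical case we record the consequence for rank one.

\begin{corollary}\label{wolf}
Let $\cA$ be a family of max-plus matrices with rational entries. Every sufficiently long product is a column times a row iff every product has a power of this form.
\end{corollary}

\begin{proof}
A max-plus matrix is a column times a row iff it has rank at most $1$. Indeed, if all $2\times2$ submatrices are singular and $b_{k,l}$ is finite, then $b_{p,q}=b_{p,l}+b_{k,q}-b_{k,l}$ for all $p,q$. The converse is clear. Now apply Theorem~\ref{main} with $r=2$.
\end{proof}

\section{Ghostpotent semigroups}

\subsection{Matrices from programs}

All our examples come from one construction. A \textbf{program} has finitely many registers, which take values in $\Gamma\cup\{\infty\}$, and one instruction for each letter. An instruction first performs tests of the form $y+c>0$, at most one for each register $y$. It then performs simultaneous assignments
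\[
y:=\min\{c_0,\ y_1+c_1,\ \dots,\ y_k+c_k\}.
\]
The $y_j$ are distinct registers and the $c$'s are constants in $\Gamma$. Terms may be omitted, and the empty minimum is $\infty$. A register that is not mentioned keeps its value. A word is \textbf{legal} if all tests succeed when it is executed with every register initially equal to $\infty$. Over $\Z$, we write $y\ge c$ for the test $y-c+1>0$.

\begin{lemma}\label{program}
Consider a program with $k$ registers.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item There is a supertropical family of size $k+1$ such that $A_w$ is ghost iff $w$ is not legal. For legal $w$, the matrix $A_w$ has exactly one tangible entry, of value $0$.
\item There is a tropical family of size $2k+2$ such that $A_w$ has rank at least $k+2$ iff $w$ is legal.
\end{enumerate}
In both families the values of the nonzero entries are $0$ and the negatives of the constants of the program.
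\end{lemma}

\begin{proof}
(i) Index the matrices by the registers and one further index $z$, which carries a tangible loop of weight $0$. In the assignment to $y$, a constant term $c_0$ gives the entry $(-c_0)^\nu$ in position $(z,y)$. A term $y_j+c_j$ gives $(-c_j)^\nu$ in position $(y_j,y)$. A test $y+c>0$ gives $(-c)^\nu$ in position $(y,z)$. All other entries are zero.

By induction on time, the content of $y$ is minus the largest weight of a path that leaves $z$ at some earlier time and reaches $y$ now, without returning to $z$. Hence $w$ is legal iff every excursion from $z$ to $z$ through the registers has negative weight. Equivalently, $e<0$, where $e$ is the largest weight of a nonconstant path from $z$ to $z$ over all of $w$, and $e=-\infty$ if there is none. The constant path at $z$ is the only tangible path, and (i) follows.

(ii) Forget the ghost marks, and replace $z$ by $k+2$ copies. Each copy has its own loop and the same edges to and from the registers as $z$. There is no edge between different copies. In $A_w$, the block indexed by the copies has $e$ off the diagonal and $\max(0,e)$ on the diagonal. If $e<0$, this block is nonsingular. If $e\ge0$, the rows indexed by the copies are all equal. Any $k+2$ rows include two of these, so the rank is less than $k+2$.
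\end{proof}

\subsection{Levitzki's theorem}

We begin with the obstruction.

\begin{example}\label{sturm}
Suppose that $\gamma_1,\gamma_2>0$ have an irrational ratio $\theta=(\gamma_1:\gamma_2)$. Put $C=\gamma_1+\gamma_2$, $h(a)=-\gamma_1$ and $h(b)=\gamma_2$, and extend $h$ additively to words. We use two registers. The letter $c\in\{a,b\}$ tests $y+h(c)+C>0$ and $y'-h(c)+C>0$, and then assigns
\[
y:=\min(y,0)+h(c),\qquad y':=\min(y',0)-h(c).
\]
The registers hold the least values of $h$ and of $-h$ on the nonempty suffixes read so far. So a word is legal iff $|h(v)|<C$ for each of its factors $v$ of length at least $2$.

There are legal words of every length. Indeed, append $b$ whenever the current word has $h<0$, and append $a$ otherwise. Then $h$ lies in $[-\gamma_1,\gamma_2)$ on all prefixes, so $|h|<C$ on all factors.

On the other hand, let $u$ be a nonempty word with $p$ letters $a$ and $q$ letters $b$. Then $(h(u):\gamma_2)=q-p\theta\ne0$, whereas $(C:\gamma_2)$ is finite. So $u^k$ is not legal for large $k$.

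By Lemma~\ref{program}(i), we obtain two $3\times3$ matrices all of whose products are ghostpotent, but which have non-ghost products of every length.
\end{example}

\begin{theorem}\label{levitzki}
The following are equivalent for a supertropical semifield $R$ with value group $\Gamma$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Gamma$ is rational.
\item Every family has a product all of whose powers have rank at least the stable rank of the family.
\item Whenever all products of a family are ghostpotent, all its sufficiently long products are ghost.
\item Statement \textup{(iii)} holds for pairs of $3\times3$ matrices.
\end{enumerate}
Conditions \textup{(i)} and \textup{(ii)} are also equivalent in the tropical case.
\end{theorem}

\begin{proof}
Theorem~\ref{closing} with $\varphi=0$ shows that (i) implies (ii). If (ii) holds and every product is ghostpotent, then the stable rank is $0$, which gives (iii). Clearly (iii) implies (iv), and (iv) implies (i) by Example~\ref{sturm}.

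In the tropical case, suppose that $\Gamma$ is not rational, and apply Lemma~\ref{program}(ii) to the same example. The resulting family has stable rank at least $4$, while each of its products has a power of rank less than $4$.
\end{proof}

Over $\R$, even a uniform bound on the ghost indices of the products does not help.

\begin{example}
In Example~\ref{sturm}, take $\gamma_1=\alpha=(3-\sqrt5)/2$ and $\gamma_2=1-\alpha$. Then $C=1$ and $h(v)=|v|_b-\alpha|v|$, where $|v|_b$ counts the letters $b$. We claim that $B^5$ is ghost for \emph{every} product $B=A_u$.

Let $m=|u|$, and write $|u|_b/m=p/q$ in lowest terms. Put $\varepsilon=p/q-\alpha$. The number $\alpha$ is a root of $X^2-3X+1$, whose other root is within $3$ of $p/q$. Since $|p^2-3pq+q^2|\ge1$, we get $|\varepsilon|\ge1/(3q^2)$.

The function $g(v)=|v|_b-(p/q)|v|$ is $m$-periodic along the prefixes of $u^5$. It takes at least $q$ distinct values in $\frac1q\Z$ there, so its maximum exceeds its minimum by at least $1-1/q$. If $\varepsilon>0$, let $v$ be a factor running from a minimum in the first copy of $u$ to a maximum in the last copy. Then $|v|\ge3m\ge3q$, and
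\[
h(v)=g(v)+\varepsilon|v|\ge 1-\tfrac1q+\tfrac1q=1 .
\]
If $\varepsilon<0$, exchanging the minimum and the maximum gives $h(v)\le-1$. In either case $u^5$ is not legal.
\end{example}

\section{The ghost index}

The \textbf{ghost index} of a supertropical family is the least $T$ such that all its products of length $T$ are ghost. The corresponding index in the classical Levitzki theorem is at most $n$. We now show that the supertropical index behaves very differently. In this section the values of the nonzero entries are integers of absolute value at most $W$, where $W\ge1$ is an integer.

\subsection{An upper bound}

We take $G=\Z$, so that the entries of a frame lie in $\Z\cup\{\pm\infty\}$. For an integer $\theta\ge0$, let $[F]_\theta$ be obtained from $F$ by replacing the entries above $\theta$ with $+\infty$, and those below $-\theta$ with $-\infty$.

\begin{lemma}\label{truncate}
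Let $(x(t),F_t)_t$ be a walk of frames in which no entry is $+\infty$, and no entry has absolute value in the interval $(\theta,\,n\theta+2W]$. Then $(x(t),[F_t]_\theta)_t$ is a walk of frames spelling the same word.
\end{lemma}

\begin{proof}
Condition (F1) is unaffected. Consider a sum in (F2). If a term is below $-\theta$, the new sum of down-sets is empty. Otherwise all terms are at least $-\theta$. A term above $\theta$ would then exceed $n\theta$ and make the old sum positive. So no term changes.

In (A1) we have $F_t(i,p)+d\le F_{t+1}(i,q)$, with $|d|\le2W$. There are three cases.
\begin{itemize}
\item If $F_t(i,p)<-\theta$, it becomes $-\infty$, and there is nothing to check.
\item If $|F_t(i,p)|\le\theta$, then $F_{t+1}(i,q)\ge-\theta-2W$. By hypothesis $F_{t+1}(i,q)\ge-\theta$, so truncation does not decrease it.
\item If $F_t(i,p)>\theta$, then $F_t(i,p)>\theta+2W$. So $F_{t+1}(i,q)>\theta$, and it becomes $+\infty$.
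\end{itemize}
In (A2) we have $F_{t+1}(i,q)=0$, so the third case does not occur. Thus $F_t(i,p)$ does not increase, and the strict inequality is preserved.
\end{proof}

\begin{theorem}\label{upper}
Put
\[
L=(2W)^{(11n^2)^{2rn}}.
\]
If $|w|\ge L$ and $A_w$ has rank at least $r$, then $w$ has a nonempty factor $u$, of length at most $L$, such that every power of $A_u$ has rank at least $r$.

In particular, if the stable rank is less than $r$, then every product of length $L$ has rank less than $r$. A finite ghost index is at most $(2W)^{(11n^2)^{2n}}$.
\end{theorem}

\begin{proof}
Take a rigid $r$-linkage on $w$, with its canonical frames $(x(t),F_t)$. Since $w$ is finite, no entry is $+\infty$. By the definition of the canonical frames, $F_{t+1}(i,q)$ is the largest of the numbers $F_t(i,p)+d$ occurring in (A1). Consequently,
\begin{equation}\label{drift}
\text{each finite entry of $F_{t+1}$ is within $2W$ of a finite entry of $F_t$.}
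\end{equation}

Define $\theta_0=2W$, and recursively
\[
N_j=n^n(2\theta_j+3)^{n^2},\qquad \ell_j=5N_j,\qquad \theta_{j+1}=7nW\ell_j .
\]
We have $35\le\theta_j^6$, $n^{n+1}\le\theta_j^{n^2}$, $W\le\theta_j$ and $2\theta_j+3\le\theta_j^3$. Hence $\theta_{j+1}\le\theta_j^{11n^2}$, and so $\ell_j\le\theta_{2rn}\le L$ for all $j<2rn$.

Call a time $t$ \emph{good for $j$} if no entry of $F_t$ has absolute value in $(\theta_j,\theta_{j+1}]$. A frame has $rn$ entries, so each time is good for at least half of the indices $0\le j<2rn$. We can therefore fix $j$ such that at least half of the times $0,\dots,|w|-1$ are good for $j$.

Divide these times into at most $2|w|/\ell_j$ intervals, each containing at most $\ell_j$ times. One interval contains at least $\ell_j/4>N_j$ good times. The pair $(x(t),[F_t]_{\theta_j})$ takes at most $N_j$ values. So there are good times $s<t$, with $t-s<\ell_j$, at which these pairs agree.

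Put $\theta=\theta_j+2W\ell_j$, and note that $\theta\le3W\ell_j$. Since $s$ is good, \eqref{drift} shows that at every time in $[s,t]$, each finite entry has absolute value either at most $\theta$ or greater than
\[
\theta_{j+1}-2W\ell_j\ \ge\ n\theta+2W .
\]
By Lemma~\ref{truncate}, truncation at $\theta$ gives a walk of frames on $[s,t]$. At the good times $s$ and $t$, truncation at $\theta$ agrees with truncation at $\theta_j$. The walk is therefore closed, and we take $u$ to be the word it spells.
\end{proof}

\subsection{A lower bound}

The next program squares the length of its longest legal word with each pair of new registers.

\begin{example}\label{clock}
The letters are $e_0,\dots,e_m$. The registers are $u_0$, together with $u_j$ and $s_j$ for $1\le j\le m$.

The letter $e_0$ tests $u_0\ge1$, and assigns $u_0:=\min(u_0,W)-1$. For $l\ge1$, the letter $e_l$ tests $u_l\ge1$ and $s_l\ge1$, and assigns
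\[
u_l:=\min(u_l,s_l)-1,\qquad s_l:=0 .
\]
In addition, for every $l\ge0$, the letter $e_l$ increases $s_j$ by $1$ for all $j>l$, and sets all registers of index less than $l$ to $\infty$.

Let $T_l$ be the largest length of a legal word in $e_0,\dots,e_l$. Clearly $T_0=W$. For $l\ge1$, write such a word as
\[
v_0\,e_l\,v_1\,e_l\cdots e_l\,v_N ,
\]
where the $v_i$ use only earlier letters. The lower registers are $\infty$ at the start of each $v_i$. So the tests inside $v_i$ succeed iff $v_i$ is legal, and $|v_i|\le T_{l-1}$.

The second occurrence of $e_l$ sets $u_l=|v_1|-1$. Each later occurrence needs $u_l\ge1$ and decreases $u_l$ by at least $1$. Hence $N\le T_{l-1}+1$. Conversely, if every $v_i$ is legal of length $T_{l-1}$, then the word is legal for every $N\le T_{l-1}+1$. Thus
\[
T_l=T_{l-1}^2+3T_{l-1}+1,\qquad\text{and so}\qquad W^{2^m}\le T_m<\infty .
\]
\end{example}

Applying Lemma~\ref{program} gives the following.

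\begin{theorem}\label{lower}
For all $m,W\ge1$, there is a supertropical family of size $2m+2$, with integer values bounded by $W$, whose ghost index is finite and greater than $W^{2^m}$. There is also a tropical family of size $4m+4$, with integer entries bounded by $W$, which has stable rank less than $2m+3$, but has a product of length $W^{2^m}$ and rank at least $2m+3$. \qed
\end{theorem}

\subsection{Computing the rank and the growth rate}

We use two facts about the \textbf{coverability problem}. Its input, written in unary, consists of vectors $b,g\in\N^d$ and a finite set $\Delta\subset\Z^d$. It asks for a sequence $\delta_1,\dots,\delta_N\in\Delta$ such that $b+\delta_1+\dots+\delta_i\ge0$ for all $i$, and $b+\delta_1+\dots+\delta_N\ge g$. The problem is EXPSPACE-hard \cite{Li}. If such a sequence exists, then there is one with $N\le2^{2^{P(s)}}$, where $s$ is the size of the input and $P$ is a fixed polynomial \cite{Ra}.

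\begin{theorem}\label{complete}
Given a family with integer values and a number $r$, the problem of deciding whether the stable rank is less than $r$ is EXPSPACE-complete. The values may be written in unary or in binary. In the supertropical case this holds already for $r=1$, that is, for deciding whether every element of a finitely generated semigroup is ghostpotent.
\end{theorem}

\begin{proof}
By Theorem~\ref{upper}, the stable rank is at least $r$ iff some product of length $L$ has rank at least $r$. Guess its factors one at a time, storing only a counter and the current product, and finally examine all minors. The numbers $L$ and $LW$ have exponentially many digits. So the problem is in EXPSPACE, by Savitch's theorem.

For hardness, take an instance of coverability. Start from Example~\ref{clock}, with $W=2$ and $m=P(s)+1$, and add registers $y_1,\dots,y_d$, which we regard as a vector $y$. Replace the letter $e_m$ by letters $e_\delta$ for $\delta\in\Delta$. Each $e_\delta$ acts as $e_m$ did, and also tests $y+\delta\ge0$ and assigns $y:=y+\delta$. Finally, add a letter $\#$, which tests $y\ge g$, assigns $y:=b$, and sets all other registers to $\infty$. This program has polynomial size.

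A legal word without $\#$ has length at most $T_m$. In a legal word, the letters $e_\delta$ between two successive occurrences of $\#$ form a covering sequence. So if no covering sequence exists, then legal words have length at most $2T_m+1$.

If a covering sequence exists, take one with $N\le T_{m-1}$. Let $v$ be a longest legal word in $e_0,\dots,e_{m-1}$. Then all powers of
\[
\#\,e_{\delta_1}v\,e_{\delta_2}v\cdots e_{\delta_N}v
\]
are legal. Thus there are arbitrarily long legal words iff the instance has a solution. Lemma~\ref{program} converts this into the required question, in either case. Since EXPSPACE is closed under complement, the problem is EXPSPACE-hard. The reformulation for $r=1$ follows from Theorem~\ref{levitzki}.
\end{proof}

So the length of a product that attains the stable rank can be bounded in advance. For a product that attains the growth rate, this is impossible.

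\begin{theorem}\label{undec}
For supertropical families with integer values, one can decide whether $\rho_r(\cA)$ is finite, and if so, approximate it to any given precision. However, it is undecidable whether $\rho_1(\cA)>0$, even for $7\times7$ matrices. Consequently, there is no computable bound on the length of the word $u$ in Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Finiteness is decidable by Theorem~\ref{complete}. Formula \eqref{rho} gives computable upper bounds converging to $\rho_r(\cA)$, and \eqref{formula} gives computable lower bounds that reach it. We enumerate both until they are close enough.

Now consider a machine with two counters and states numbered by integers. Each transition changes the state from some $p$ to some $q$. It also increments a counter, decrements a positive counter, or checks that a counter is zero. It is undecidable whether the halting state can be reached from the initial state with both counters zero \cite{Mi}.

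We use six registers $y_j,\bar y_j$, for $j=0,1,2$. The register $y_0$ is to hold the state, the registers $y_1,y_2$ are to hold the counters, and $\bar y_j$ is to hold $-y_j$. The letters are as follows.
\begin{itemize}
\item Each transition gives a letter. It tests $y_0\ge p$ and $\bar y_0\ge-p$, and assigns $y_0:=q$ and $\bar y_0:=-q$. A decrement of counter $j$ also tests $y_j\ge1$, and a zero check tests $\bar y_j\ge0$. Increments and decrements change $y_j$ and $\bar y_j$ by $1$, in opposite directions.
\item The letter $\#$ tests in the same way that the state is the halting state. It then assigns the initial configuration to all six registers.
\item One further letter does nothing.
\end{itemize}

Take the family of Lemma~\ref{program}(i), and multiply $A_\#$ by a tangible scalar of value $1$. A product now has a tangible entry iff its word is legal, and the value of this entry is the number of letters $\#$.

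After a letter $\#$, the registers simulate the machine exactly. If the machine does not halt, then a legal word contains at most one $\#$. Since the idle letter can be repeated, $\rho_1(\cA)=0$. If $v$ is a halting computation, then all powers of $\#v$ are legal, and $\rho_1(\cA)\ge1/(|v|+1)>0$.

Finally, a computable bound on $|u|$ would allow us to evaluate \eqref{formula}, and hence to decide whether $\rho_1(\cA)>0$.
\end{proof}

\end{document}
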